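# Worst-case Redundancy of Optimal Binary AIFV-$m$ Codes: The Exact Threshold and the Optimal Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary AIFV-$m$ code switches among $m$ code trees and is decoded with a delay of at most $m$ bits. Hu, Yamamoto and Honda proved that the worst-case redundancy $R_m$ of the optimal codes is $1/m$ for $m\le4$, and conjectured the same for every $m$. The conjecture was later verified for $m=5$ and refuted for $m=12$. In this paper, we prove that $R_m\le\max\{1/m,R^*\}$ for an explicit constant $R^*=0.09184\ldots$, and that this constant is optimal. It follows that $R_m=1/m$ holds if and only if $m\le10$, and that $R_{11}=R_{12}=R^*$. For every larger $m$, we determine $R_m$ to within $0.00014$.

## I. Introduction

A Huffman code [1] is optimal among fixed-to-variable length codes with one code tree, but its redundancy can be arbitrarily close to one bit. Almost Instantaneous Fixed-to-Variable length (AIFV) codes [2] do better by using several trees and accepting a short decoding delay.

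Hu, Yamamoto and Honda [3] introduced binary AIFV-$m$ codes, which use $m$ trees. They showed that the worst-case redundancy $R_m$ of the optimal codes is $1/m$ for $m\le4$, and conjectured this value for all $m$. Fujita, Iwata and Yamamoto [4] proved the case $m=5$. Nakamura, Ueda, Iwata and Yamamoto [5] found a source whose redundancy exceeds $1/m$ at $m=12$. These results leave open where the formula $1/m$ ends and what replaces it. We know of no published upper bound below $1/5$ for any $m$.

This paper makes two contributions. First, we prove $R_m\le\max\{1/m,R^*\}$, where $R^*=0.09184\ldots$ is defined in Section III. The main tool is a packing lemma that sharpens Gallager's bound for Huffman codes [6] in the presence of master nodes.

Second, we give sources whose redundancy approaches $R^*$ for $m=11,12$. The same sources keep the redundancy above $0.0917$ however many trees are used. Thus the worst-case redundancy equals $1/m$ up to ten trees and is practically constant from eleven trees on.

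Section II recalls the codes and the earlier bounds. Our theorems are stated in Section III and proved in Section IV. Section V gives concluding remarks.

## II. Preliminaries

Sources are memoryless and have finitely many symbols, at least two, all of positive probability. Logarithms are binary, except for $\ln$. We write $H$ for entropy, $h$ for binary entropy and $D$ for relative entropy. A single number in $D$ stands for a binary distribution.

### A. Binary AIFV-$m$ codes

We follow [3]. A node with two children is *complete*. A node with one child and no symbol is a *slave-0* or *slave-1* node, according to the label of its outgoing edge.

Symbols are assigned to *master nodes*. A master node of degree 0 is a leaf. A master node $v$ of degree $k\ge1$ has the single child $v0$; the nodes $v0,\dots,v0^k$ are slave-0 nodes, and $v0^{k+1}$ is not. We call $v0^{k+1}$ the *hole* of $v$.

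Every such tree has *type* 0. It has type $i\ge1$ if $0^i$ is a slave-1 node. An AIFV-$m$ code consists of trees $T_0,\dots,T_{m-1}$, where $T_i$ has type $i$ and all degrees are less than $m$. Encoding starts in $T_0$ and moves to $T_k$ after a symbol of degree $k$.

The average code length is $\sum_i\pi_iL_{T_i}$, where $\pi$ is the stationary distribution of the trees and $L_{T_i}$ is the average depth of a symbol in $T_i$. The redundancy is this length minus the source entropy. We denote by $R_m$ the supremum, over all sources, of the least redundancy of an AIFV-$m$ code.

### B. Potentials

Fix real numbers $c_k$, called *potentials*, with $c_0=0$. For symbols $x$ with weights $p_x$, depths $l_x$ and degrees $k_x$, put
$$W=\sum_xp_x(l_x+c_{k_x}+\log p_x).$$
The following device is standard for Markov chains with costs, and it underlies the algorithms that construct optimal AIFV codes (see [7]).

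**Lemma 1.** *The redundancy of a code is $\sum_i\pi_i\,(W(T_i)-c_i)$.*

**Proof.** By stationarity, the average potential of the next tree equals that of the current tree. ∎

To prove an upper bound $R$, it therefore suffices to construct the trees reachable from $T_0$ with $W(T_i)\le R+c_i$. The other trees are arbitrary.

### C. Known redundancy bounds

**Theorem 1** ([3])**.** *For all $m\ge 2$, $R_m\ge1/m$. Equality holds for $m\le4$.*

The redundancy of a Huffman code is at most 1. Gallager [6] proved that it is also at most $p_{\max}+\sigma$, where $p_{\max}$ is the largest probability and
$$\sigma=\log\alpha+2-2\alpha=0.086071\ldots,\qquad \alpha=\frac1{2\ln2}.$$

## III. Worst-case redundancy of optimal binary AIFV-$m$ codes

Let $\eta(s)=(1+s)\log(1+s)-s\log s$. Let $q_*=0.0407951\ldots$ be the root of
$$(1-q)^6(1+7q-q^2)=1$$
in $(0.04,0.041)$. Define
$$s_*=q_*(6-8q_*+q_*^2),\qquad \rho_*=1-7q_*+q_*^2+2s_*-\eta(s_*)=0.32044\ldots,$$
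$$R^*=q_*(8-q_*)-h(q_*)+q_*\rho_*=0.091843\ldots.$$

**Theorem 2.** *For every $m\ge5$, $R_m\le\max\{1/m,R^*\}$.*

**Theorem 3.** *For $m\le12$, $R_m\ge R^*$. For every $m$, $R_m>R^*-0.00014$.*

Since $1/11<R^*<1/10$, Theorems 1–3 give our main result.

**Corollary 1.** *The worst-case redundancy of optimal binary AIFV-$m$ codes satisfies*
$$R_m=\frac1m\quad(2\le m\le10),\qquad R_{11}=R_{12}=R^*,$$
$$R^*-0.00014<R_m\le R^*\quad(m\ge13).$$

The conjecture in [3] rested on the expectation that the worst sources have $p_{\max}\to1$. The sources in Theorem 3 instead have $p_{\max}=1-q_*=0.9592\ldots$, and their other probabilities form a truncated geometric sequence.

## IV. Proofs of Theorems 2 and 3

We begin with four lemmas on building trees. The numerical conditions below are reduced by convexity to values of elementary functions at finitely many specified points.

A node at depth $l$ has *measure* $2^{-l}$. A *room* of measure $\nu$ is a set of vacant, pairwise incomparable nodes whose measures are the terms in the binary expansion of $\nu$. We can remove a node of any measure $2^{-l}\le\nu$ and leave a room, by repeatedly splitting the smallest node that is large enough. A set of symbols *fills* a room if it is placed in trees hanging from all these nodes, with no slave nodes except those required by master nodes.

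Fix a finite set of degrees containing 0 and 1, with their potentials. Put $\bar c_0=1$ and $\bar c_k=c_k$ for $k\ge1$, and let
$$\chi(s)=\min_k\{\bar c_k+(k+1)s\},\qquad\psi(s)=\chi(s)-\eta(s).$$
To *join* a symbol of weight $w$ and a set of weight $sw$ at a vacant node, choose a minimizing $k$. If $k\ge1$, the symbol becomes a master node of degree $k$ and the set fills its hole. If $k=0$, they take the two children. The choice $k=1$ is the sibling conversion of [3].

**Definition 1.** The triple $(c,\varepsilon,\rho)$ is *admissible* if the following hold.

1. $\varepsilon\ge0.03$, and either $\varepsilon\ge1/4$ or $c_1\le3/8+\sqrt\varepsilon/2$.
2. $\chi(s)-2s+s\log s+\sigma s+\varepsilon\min\{s,1/2\}\le\varepsilon$ for $0<s\le\ln2$.
3. $\rho\ge\sigma+0.4\varepsilon$, and $\psi(s)\le\rho$ for $0<s\le3/2$.

By piecewise convexity, 2) and 3) need only be checked at the ends of the intervals, at $s=1/2$, and at the breakpoints of $\chi$. Lowering the potentials preserves admissibility.

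**Lemma 2.** *Let $(c,\varepsilon,\rho)$ be admissible. Let $S$ have total weight $\mu$ and largest weight $p_1$. If $\nu=j2^{-l}$ for a positive integer $j$ with $jp_1<2\mu$, then $S$ fills a room of measure $\nu$ with*
$$W\le\mu\left(\log\frac\mu\nu+\sigma\right)+\varepsilon p_1.$$

**Proof.** We use induction on $|S|$. Call the $N$ symbols heavier than $p_1/2$ *big*. The others are *dust*, of total weight $\mu_0$.

For a threshold $x\in[p_1/2,p_1]$, dust of weight $\mu'$ has *demand* $\alpha\mu'/x$. A big symbol has *size* 1 if it is heavier than $x$, size $1/2$ if it is lighter, and any size in $[1/2,1]$ if its weight is $x$. Let $x$ decrease from $p_1$ to $p_1/2$, raising the sizes one at a time. The sum of the sizes and the demand passes continuously from $A=N/2+\alpha\mu_0/p_1$ to $2A$.

Hence we can choose $x$ and a power of two $u$ so that this sum equals $n=\nu/u$, and at most one symbol $f$, of weight $x$, has a size $\theta\notin\{1/2,1\}$. We call measure $u$ one *slot*. Since $n\ge\mu/(2p_1)>j/4$ and $n/j$ is a power of two, $2n$ is an integer.

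For a group of weight $\mu'$ occupying $n'$ slots, define its *loss* as
$$W+2xn'-\mu'(\log(x/u)+2).$$
With $y=\alpha\mu'/x$, the value $W=\mu'(\log(\mu'/(n'u))+\sigma)$ corresponds to the loss
$$2x\left(y\ln\frac y{n'}-y+n'\right),$$
which lies between $0$ and $x(y-n')^2/\min\{y,n'\}$. It therefore suffices to fill the $n$ slots with total loss at most $\varepsilon p_1$. We use three estimates, in which $p'$ is the largest weight of the dust concerned.

(i) A leaf of weight $w\in[xv,2xv]$ occupying $v$ slots has loss $w\log(w/(xv))+2xv-2w\le0$. We place every big symbol except $f$ in this way, according to its size.

(ii) Dust of demand $y$ fills $n'\le4y/3$ slots with loss at most $x(y-n')^2/\min\{y,n'\}+\varepsilon p'$, provided that $2n'$ is an integer, or that $4n'$ is an integer and $p'\le x/2$. The induction hypothesis applies because $4/3<1/\alpha$.

(iii) Join a symbol of weight $w=\xi xv$ with dust of weight $sw$ at a node of $v$ slots. Suppose that $s\le\ln2$ and $p'\le w\min\{s,1/2\}$. By induction with $j=1$ and condition 2), the loss is at most
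$$\varepsilon w+w\bigl((1+s)\log\xi+2/\xi-2\bigr).$$
The bracket vanishes at $\xi=1$ and decreases while $\xi(1+s)\le2\ln2$.

If $f$ does not exist, the dust fills exactly its demand by (ii), and we are done. Otherwise, move the dust symbols heavier than $x/2$, heaviest first, to leaves of half a slot. After each move, adjust $\theta$ to keep the total equal to $n$.

*Case A: moving a symbol of weight $w$ would take $\theta$ out of $[1/2,1]$.* Make $f$ a leaf whose size is the endpoint that would be crossed. Let $y$ be the demand of the dust after this symbol, and let $n'+1/2$ slots remain for the symbol and that dust. Then $n'-y$ lies between $0$ and $\delta=\alpha w/x-1/2$. Since $x/2<w\le x$, we have $-0.14<\delta<0.222$ and $\delta^2x\le0.05w$. In particular, $n'\ge0$.

If $n'=0$, either $y=0$ and the symbol is a leaf, or $0<y\le-\delta$. In the latter case, (iii) applies with $v=1/2$ and $\xi(1+s)\le2\ln2$, giving loss at most $\varepsilon w$.

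Suppose $n'\ge1/2$. If $|n'-y|\le0.4|\delta|$, make the symbol a leaf and let the dust fill $n'$ slots. Otherwise, keep the symbol in the dust, whose demand then differs from $n'+1/2$ by at most $0.6|\delta|$. The minima in (ii) are at least $0.411$ and $0.916$, respectively. In both cases the loss is at most
$$0.4\delta^2x+\varepsilon w\le2\varepsilon w\le\varepsilon p_1.$$

*Case B: all moves succeed.* Now $p'\le x/2$. If no dust remains, then $\theta\in\{1/2,1\}$ and $f$ is a leaf. Otherwise, let $n'+1$ slots remain for $f$ and the dust. The demand is $n'+v$, with $n'\ge0$ and $0\le v\le1/2$.

If $n'=0$, apply (iii) to $f$ in one slot, with $\xi=1$. If $n'\ge1/2$, put $v_0=\min\{\sqrt\varepsilon/2,1/4\}$. Make $f$ a leaf of size 1 when $v\le v_0$, and of size $1/2$ when $v\ge1/2-v_0$. By (ii), the loss is at most $2v_0^2x+\varepsilon x/2\le\varepsilon x$.

In the remaining range, make $f$ a master node of degree 1 in one slot. The dust fills $n'+1/4$ slots, including the hole. By (ii) and condition 1), the loss is at most
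$$x\left(c_1-\tfrac12+2(\tfrac14-v_0)^2+\tfrac\varepsilon2\right)\le\varepsilon x.\qquad∎$$

**Lemma 3.** *Let $(c,\varepsilon,\rho)$ be admissible. Any set of weight $\mu$ fills a single node of measure $\nu$ with $W\le\mu(\log(\mu/\nu)+\rho)$. If $p_1\le2\mu/3$ and $\rho\ge0.123$, this node can be made complete.*

**Proof.** A single symbol is a leaf. If $p_1\le0.4\mu$, use Lemma 2 with $j=1$. Its construction splits the node, since $n>1$.

Otherwise, join the heaviest symbol with the others, of weight $sp_1$ where $s<3/2$. By induction, the excess over $\mu\log(\mu/\nu)$ is at most $p_1\psi(s)+sp_1\rho\le\mu\rho$. For the last assertion, use $k=0$, noting that $1+s-\eta(s)<0.123$ on $[1/2,3/2]$. ∎

**Lemma 4.** *If $\rho\ge1/4$ and $\psi\le\rho$ on $(0,3/2]$, then $(c,3\rho/2,\rho)$ is admissible.*

**Proof.** Conditions 1) and 3) are immediate. For $s\le1/3$, we have $(1+s)\log(1+s)\le(2-\sigma)s$, so the left side of 2) is at most $\rho+\varepsilon/3=\varepsilon$. For $1/3\le s\le\ln2$, the bound $\chi(s)\le1+s$ makes it at most $0.17+\varepsilon/2\le\varepsilon$. ∎

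**Lemma 5.** *Let the potentials be nonnegative, with $c_1,c_2\le1/2$ and $c_3\le1/4$. Let $\Theta$ minimize $W$ among trees filling a node with a set of weight $\mu$ and using degrees $0,1,3,5$. Suppose that $1\le i\le4$ and that $\Theta$ contains a degree at least $i$. Then this set has a type-$i$ tree with $W\le W(\Theta)+2^{-\lfloor i/2\rfloor}\mu$, in which all new degrees are less than $i$.*

**Proof.** Put $e_j=2^{-\lfloor j/2\rfloor}$. The hole of a master node of degree 1 holds at most $1/2$ of the weight of that node's subtree, since otherwise a sibling pair would be cheaper. For degree 3 the fraction is at most $1/5$, since otherwise degree 1 would be cheaper.

Walk down from the root, swapping children so that the walk follows zeros. At depth $i-j$ with $j>0$, go from a complete node to its lighter child, and from a master node of degree $k$ with $1\le k<j$ to its hole. These steps preserve $\omega e_j\le\mu e_i$, where $\omega$ is the weight of the current subtree. If we reach $j=0$, insert a slave-1 node above the current node, at cost $\omega$.

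Otherwise, we stop at a master node of degree at least $j$, or at a leaf. In the first case, detach the subtree in its hole. In the second, detach the subtree in the hole of some master node of degree at least $i$, which becomes a leaf. Hang the detached subtree at $0^i1$, which is no deeper than its old position. Give the current symbol degree $j-1$ or, if $j=1$, move it to a leaf at the 1-child. The cost is at most $\omega\bar c_{j-1}\le\omega e_j$. ∎

We can now construct the codes.

**Proof of Theorem 2.** Let $a$ be a most likely symbol, with probability $p$, and let $q=1-p$. Call the other symbols the *rest*. Put $R_0=0.09184<R^*$. We first assume $m\ge9$, and treat smaller $m$ at the end.

We need one estimate for two symbols that share a node, with weight ratio $s\in[0.29,1]$. Using degree 0 or 1, their redundancy per unit weight is
$$\frac{\min\{1+s,\,c_1+2s\}-\eta(s)}{1+s}<\begin{cases}0.052,&c_1\le0.42,\\0.0692,&c_1\le0.47.\end{cases}\tag{1}$$
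Indeed, this function is piecewise convex in $s/(1+s)$, and for $c_1=0.42,0.47$ it is largest at $s=1-c_1$.

When $p\le0.41$, let $p\ge p_2\ge p_3$ be the three largest probabilities, and put $\tau=1-p-p_2-p_3$.

***Case 1: $p\le0.41$ and $\tau\le0.06$.*** Put $c_1=p+\tau$, and choose
$$\begin{aligned}
k&=5,& c_5&=\frac{p^3}{1+p+p^2},& c_3&=p(p-c_5)&&\text{if }\tau\le0.018,\\
k&=3,& c_3&=\frac{p^2}{1+p}&&&&\text{otherwise.}
\end{aligned}$$
Then $c_1\le0.47$ and $c_3\le0.17$, so the degrees $0,1,3$ are admissible with $\varepsilon=\rho=0.17$.

In $T_0$, the second and third symbols share node 1. Symbol $a$ has degree $k$ at node 0, and the symbols of total weight $\tau$ fill its hole by Lemma 3. If $\tau=0$, then $a$ is a leaf and only $T_0,T_1$ are needed.

Obtain $T_1$ by moving the subtree at 0 to 01. For $i\in\{3,5\}$ with $i\le k$, obtain $T_i$ by giving $a$ degree $i-2$ and moving the subtree in its hole to $0^i1$. The latter change increases $W$ by $p(c_{i-2}-c_k)-(k+1-i)\tau$. Our potentials thus give $W(T_i)\le W(T_0)+c_i$.

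Put $p'=p/(1-\tau)\in[1/3,0.437]$. Since $p_3/p_2>0.29$, estimate (1) gives
$$W(T_0)\le(1-\tau)\beta(p')-h(\tau)+(k+2.17)\tau+pc_k,\tag{2}$$
where
$$\beta(p')=\begin{cases}2-p'-H(p',p',1-2p'),&p'\le0.395,\\1-h(p')+0.0692(1-p'),&p'>0.395.\end{cases}$$
Both pieces are convex. At $p'=1/3,\ 0.395,\ 0.437$, they are at most $0.0818,\ 0.074,\ 0.0505$.

For $k=5$, we have $7.17\tau\le h(\tau)$. Hence (2) is at most $\beta(p')+p'^4/(1+p'+p'^2)$, which is piecewise convex and less than $0.0904$ at the three points. For $k=3$, (2) is convex in $\tau$ and piecewise convex in $p'$. At the three points and $\tau=0.018,0.06$, it is less than $0.09$. The redundancy is therefore below $R_0$.

***Case 2: all other sources with $p\le0.51$.*** Define
$$U_1=1-h(p)+q\rho,\qquad Z=q\left(\log\frac{8q}5+\rho\right),$$
$$U_d=p(d+\log p)+q\log\frac q{1-2^{-d}}+\sigma q+\varepsilon p\quad(d=2,3).$$
We use the following trees.

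- $\mathsf L$: the source fills the root (type 0) or the nodes $1,01,\dots,0^i1$ (type $i$). Then $W\le\sigma+\varepsilon p$, plus $-\log(1-2^{-i-1})$ for type $i\ge1$.
- $\mathsf P_d$ (type 0): $a$ is a leaf at $0^d$, and the rest fills the room $1-2^{-d}$. Then $W\le U_d$.
- $\mathsf Q_1$ (type 1): $a$ is a leaf at 01, and the rest fills node 1. Then $W\le U_1+p$.
- $\mathsf Q_2$ (type 2): $a$ is a leaf at 01, and the rest fills nodes 1 and 001. Then $W\le p(2+\log p)+Z$.
- $\mathsf M$ (type 0): $a$ has degree 1 at node 0, and the rest fills nodes 1 and 000. Then $W\le p(1+c_1+\log p)+Z$.
- $\mathsf C_d$ (type $k\ge d+2$): $a$ has degree $k-d-1$ at $0^d$, a least likely symbol is a leaf at $0^k1$, and the others fill the room $1-2^{-d}$. Then $W\le U_d+pc_{k-d-1}$.

In the ranges of Table I, the first three bounds follow from Lemmas 2 and 3. We justify the last three below.

**Table I.** The degrees used are 0 and those with a listed potential. In rows 1–5, $\rho=\sigma+0.4\varepsilon$. In row 7, $\rho=0.179$.

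| Row | $p$ | $\varepsilon$ | Potentials | $T_0$ | Other trees |
|---|---|---|---|---|---|
| 1 | $(0,.06]$ | .095 | $c_1=.416,\ c_2=.193,\ c_3=.094$ | $\mathsf L$ | $\mathsf L$ |
| 2 | $[.06,.165]$ | .052 | $c_1=.418,\ c_2=.196,\ c_5=.068,\ c_6=.038$ | $\mathsf L$ up to .11, then $\mathsf P_3$ | $\mathsf L$ for $T_1,T_2$; else $\mathsf C_3$ |
| 3 | $[.165,.26]$ | .03 | $c_1=.418,\ c_2=.195,\ c_4=.089,\ c_5=.048,\ c_8=.024$ | $\mathsf L$ up to .19, then $\mathsf P_2$ | $\mathsf L$ for $T_1,T_2$; else $\mathsf C_2$ |
| 4 | $[.26,.345]$ | .058 | $c_1=.423,\ c_2=.185,\ c_5=.081,\ c_8=.045$ | $\mathsf P_2$ up to .31, then $\mathsf M$ | $\mathsf Q_1,\mathsf Q_2$; else $\mathsf C_2$ |
| 5 | $[.345,.41]$ | .116 | $c_1=.42,\ c_2=.23,\ c_4=.145,\ c_6=.116$ | $\mathsf M$ | $\mathsf Q_1,\mathsf Q_2$; else $\mathsf C_1$ |
| 6 | $[.41,.49]$ | Table II | Table II | $\mathsf P_1$ | $\mathsf Q_1$; else $\mathsf C_1$ |
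| 7 | $[.49,.51]$ | .15 | $c_1=.486,\ c_3=.245,\ c_5=.123$ | $\mathsf P_1$ | $\mathsf L$ for $T_1$; else $\mathsf C_1$ |

**Table II.** Values between consecutive rows are interpolated linearly in $p$.

| $p$ | $c_1$ | $c_3$ | $c_5$ | $\varepsilon$ | $\rho$ |
|---|---|---|---|---|---|
| .41 | .41 | .169 | .07 | .07 | .115 |
| .49 and .51 | .49 | .245 | .123 | .15 | .179 |
| .62 | .38 | .19 | .095 | .096 | .125 |
| .71 | .385 | .24 | .168 | .175 | .19 |

The constant rows of Table I are admissible, by evaluation at the breakpoints of $\chi$. For Table II, bound $\chi$ using degrees $5,3,1,0$ on the consecutive intervals cut at $s=0.055,\ 0.125,\ 0.55$. Conditions 2) and 3) then become linear in the entries. They hold in every row, and hence under interpolation. So does condition 1), by concavity of the square root.

All the stated bounds on $W(T_i)-c_i$ are convex in $p$. With Table II, the products contribute at least $-2$ to the second derivative, whereas $-h$ contributes more than 5. At the ends of each range, including the switching points for $T_0$, substitution gives
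$$W(T_i)-c_i\le R_0.$$
For this check, the values of the $U_d$ used by $\mathsf C_d$, rounded up, are as follows.

| Row | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| Left end | .1177 | .1073 | .0792 | .1573 | .0914 | .0916 |
| Right end | .0902 | .0719 | .1088 | .1017 | .0916 | .0880 |

*The bound for $\mathsf C_d$.* Let $z$ be the least probability, and let $s_k$ be the largest $s$ at which degree $k$ attains $\chi(s)$. A degree $k$ served by $\mathsf C_d$ arises in Lemmas 2 and 3 only through a join with $s\le s_k$. This requires $z\le s_kp$. If $z>s_kp$, we omit $T_k$. No retained tree leads to an omitted one, since $s_k$ decreases with $k$.

For the retained trees, the breakpoints in each row give
$$2^{k+1}z\le2.2,\qquad q-z\ge0.85\nu,\qquad\text{where }\nu=1-2^{-d}.$$
For $d=2,3$, we also have $2^dp<1.7$, so Lemma 2 still applies after this symbol is removed from the rest. By convexity, the removal lowers the bound by at least $z\log(e(q-z)/\nu)$. This is at least $z\log(2^{k+1}z)$, the contribution of the leaf at $0^k1$.

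*The bounds for $\mathsf Q_2$ and $\mathsf M$.* We show that, in rows 4 and 5, the rest fills a room of measure $5/8$ with $W\le Z$. Put $(y_1,y_2,y_3)=(p_2,p_3,\tau)/q$ and $X=W/q-\log(8q/5)$. We need $X\le\rho$.

If $y_1<0.4$, use Lemma 2 with $j=5$. Otherwise $p\ge2/7$. As $\tau>0.06$, we then have $y_1<0.527$ and $y_3>0.084$ in row 4, and $y_1<0.695$ and $y_3>0.0916$ in row 5. There are three possibilities.

- Suppose $y_2<2y_3$ and $y_1\le0.527$. Give the second symbol a leaf of measure $1/4$, and apply Lemma 2 with $j=3$ to the others. Then
$$X\le D(y_1\|0.4)+(1-y_1)(\sigma+2\varepsilon/3),$$
which is convex and at most $\rho$ at $y_1=0.4,\ 0.527$.

- Suppose $y_2<2y_3$ and $y_1>0.527$, so we are in row 5. Give the second symbol degree 1 at the node of measure $1/2$. Two nodes of measure $1/8$ remain, and they take the two halves of a tree with complete root from Lemma 3. Then
$$X\le D(y_1\|0.6)+y_1(c_1-\log\tfrac43)+(1-y_1)\rho<\rho,$$
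since the divergence is less than $0.03$.

- Suppose $y_2\ge2y_3$, so $y_3\le0.2$. The second and third symbols share the node of measure $1/2$, and the others fill the node of measure $1/8$. In row 5, estimate (1) gives
$$X\le D(y_3\|0.2)+0.052(1-y_3)+\rho y_3<0.123.$$
In row 4, make the two symbols siblings, so that
$$X\le D\bigl((y_1,y_2,y_3)\,\|\,(0.4,0.4,0.2)\bigr)+\rho y_3.$$
The polygon $0.527\ge y_1\ge y_2\ge2y_3\ge0.168$ has vertices $(y_1,y_3)=(0.458,0.084)$, $(0.527,0.084)$, $(0.527,0.473/3)$ and $(0.4,0.2)$. The convex bound is less than $0.099<\rho$ at each of them.

***Case 3: $0.51\le p\le0.71$.*** Use Table II, and set $c_2=c_1$. Let $\Theta$ be an optimal tree for the rest with degrees $0,1,3,5$. It satisfies the bound of Lemma 3.

For $p\le0.62$, take $T_0=\mathsf P_1$. For $p\ge0.62$, give $a$ degree 1 at the root and hang $\Theta$ at 00, so that
$$W(T_0)\le2q+pc_1-h(p)+q\rho.$$
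In the other trees, $a$ is a leaf at node 1. In $T_1$, hang $\Theta$ at 01. In $T_k$ for $k=2,3,5$, hang at node 0 the type-$(k-1)$ tree of Lemma 5. Such a tree is reachable only if $\Theta$ contains a degree at least $k$, so the lemma applies. In all four cases,
$$W(T_k)\le U_1+2^{-\lfloor(k-1)/2\rfloor}q.$$
These bounds are convex on each interpolation interval, as before. At $p=0.51,\ 0.62,\ 0.71$ they give $W(T_k)\le R_0+c_k$, including for $k=0$.

***Case 4: $p\ge0.71$.*** We use the cyclic trees of [3], with cycle length $n$ and a subtree $\Theta$ for the rest.

- In $T_0$, $a$ has degree $n-1$ at the root and $\Theta$ hangs at $0^n$.
- In $T_1$, $a$ is a leaf at 1 and $\Theta$ hangs at 01.
- In $T_i$ for $i\ge2$, $a$ has degree $i-1$ at the root and $\Theta$ hangs at $0^i1$.

If $\Theta$ satisfies the bound of Lemma 3, then
$$\begin{aligned}W(T_0)&\le qn+pc_{n-1}-h(q)+q\rho,\\ W(T_i)&\le q(i+1)+p\bar c_{i-1}-h(q)+q\rho.\end{aligned}\tag{3}$$
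Consider the potentials
$$c_i=i+1-\gamma(1+p+\dots+p^{i-1}).\tag{4}$$
They give $W(T_i)-c_i\le r$ for $i\ge1$, where $r=\gamma-p-h(q)+q\rho$. They also give $W(T_0)\le r$ if $c_n\le q$.

**Table III.** Decimal values of $r$ are rounded up.

| $q$ | .29 | .2 | .12 | .08 | .055 | $q_*$ | .0314 | .025 | .014 |
|---|---|---|---|---|---|---|---|---|---|
| $\gamma$ | 1.586 | 1.558 | 1.463 | 1.39 | 1.3275 | $p^{-6}$ | 1.2502 | 1.224 | 1.174 |
| $\rho$ | .29 | .25 | .25 | .25 | .28 | $\rho_*$ | .366 | .42 | .53 |
| $r$ | .0914 | .0861 | .0837 | .0879 | .0907 | $R^*$ | .0918 | .0909 | .0892 |

On the eight intervals between consecutive columns, use $n=2,\dots,9$ in order. Define the potentials at the endpoints by (4), and interpolate them and $\rho$ linearly in $q$. At both ends of each interval, $c_n\le q$. At $q_*$, the defining equation gives $c_6=c_7=q_*$ and $c_1-c_2=s_*$.

Let $\Theta$ use degrees up to $K$, where $K=2$ for $n\le3$ and $K=3$ otherwise. The numbers $s_k=\bar c_{k-1}-c_k$, $1\le k\le K$, are positive and decreasing. Hence the supremum of $\psi$ on $(0,3/2]$ is the largest of
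$$c_K,\qquad\psi(3/2)<0.073,\qquad c_k+(k+1)s_k-\eta(s_k)\quad(1\le k\le K).$$
These quantities are convex in the potentials and at most $\rho$ at the endpoints. At $q_*$, the term with $k=2$ equals $\rho_*$. Lemmas 3 and 4 therefore supply $\Theta$ throughout.

On each interval, $c_1,\dots,c_{n-1}$ decrease with $q$, and $q\,d\rho/dq\ge-0.3$. Since $-h''(q)\ge1/(q\ln2)$, the bounds (3) minus $c_i$ are convex in $q$. Thus the redundancy is at most $R^*$ for $0.014\le q\le0.29$.

For smaller $q$, take a Huffman tree for $\Theta$, so that (3) holds with $\rho=1$. Choose $\gamma=(n+p)/(1+p+\dots+p^{n-1})$, which makes $c_n=q$. By the arithmetic–geometric mean inequality, the redundancy is at most
$$f_n(q)=(1+p/n)\,p^{-(n-1)/2}-p+q-h(q).$$
This function is convex and $f_n(0)=1/n$. For $n=9,10,11$, the value $f_n(0.014)$ is less than $0.0957,\ 0.0923,\ 0.091$, respectively. Taking $n=\min\{m,11\}$ completes the proof for $m\ge9$.

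***Fewer trees.*** Let $5\le m\le8$. In Case 4, use the intervals with $n\le m$, and use $f_m$ for smaller $q$. This suffices because
$$f_5(0.055)<0.135,\quad f_6(q_*)<0.123,\quad f_7(0.0314)<0.115,\quad f_8(0.025)<0.108.$$

For $m=6,7,8$, only rows 2–5 of Table I use degrees above 5. Delete those degrees, and take $\varepsilon=0.15$ and $\rho=\sigma+0.06$ in these rows. The triples remain admissible, since only the check at $s=0$ is new. The estimates $X\le\rho$ also remain valid. Each bound on $W$ increases by less than $0.032$, and $R_0+0.032<1/8$.

For $m=5$, delete all degrees above 4 in rows 2–7 and Table II, and take $\varepsilon=\rho=1/4$. Each bound increases by less than $0.105$, and $R_0+0.105<1/5$. In Case 1, always take $k=3$; then (2) is less than $0.141$. ∎

It remains to show that the constant cannot be lowered.

**Proof of Theorem 3.** Put $q=q_*$, $p=1-q$, $s=s_*$ and $G=q(8-q)$. Define $c_1,\dots,c_6$ by (4) with $\gamma=p^{-6}$, so that
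$$(c_1,\dots,c_5)\approx(0.71610,\ 0.48457,\ 0.30329,\ 0.17019,\ 0.08333),\qquad c_6=q.$$
Let
$$(\lambda_0,\dots,\lambda_5)=(1,\ 0.2,\ 0.059,\ 0.03,\ 0.011,\ 0.005),\qquad\lambda_j=0\quad(j\ge6),$$
and put $c_{6+j}=q\lambda_j$. Further, set
$$t=\frac s{1+s}\approx0.188,\qquad F=c_1+2s\approx1.17915,\qquad F_N=(1-t^N)F.$$

Let $S_0$ be a single symbol of weight 1. Let $S_N$ consist of a symbol $b$ of weight $1-t$ and a copy of $S_{N-1}$ scaled by $t$. Its entropy is $(1-t^N)\eta(s)$. Our source consists of a symbol $a$ of probability $p$ and a copy of $S_N$ scaled by $q$.

Call $\sum_xp_x(l_x+c_{k_x})$ the *cost*. Let $V_N(\nu)$ be the least cost of $S_N$ in arbitrary trees hanging from incomparable nodes of total measure at most $\nu$. We allow negative depths, so that $V_N(2\nu)=V_N(\nu)-1$. In the formulas below, a leaf is represented by $k=\infty$, with $c_\infty=0$.

A symbol of depth $l$ and degree $k$ has exclusive use of measure $2^{-l}(1-2^{-k-1})$. Also, $c_k+\log(1-2^{-k-1})>-0.003$ for every $k$. Since $F-\eta(s)=\rho_*$, nonnegativity of relative entropy gives
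$$V_N(\nu)\ge F_N-0.324-\log\nu.\tag{5}$$

*Step 1.* We claim that
$$V_N(1+2^{-j})\ge F_N-g_j\qquad(0\le j\le\infty),\tag{6}$$
where $g_\infty=0$ and the finite indices have the following values.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | $\ge12$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $g_j$ | 1 | .91 | .646 | .494 | .27 | .131 | .093 | .053 | .0247 | .018 | .01 | .0047 | .0034 |

The cases $j=1,2,3$ follow from (5). The case $j=0$ follows from $j=\infty$, and finite $j>12$ follows from $j=12$. For the other cases, use induction on $N$; the case $N=0$ is clear.

Put $\Delta_k=(1-t)(c_k-F)+t(k+1)$ and $E=1-(1-t)F\approx0.04253$. Then
$$\Delta_1=\Delta_2=0,\qquad\Delta_3>0.0407,\qquad\Delta_4>0.12,\qquad\Delta_k>0.23\quad(k\ge5),$$
and
$$tg_k-(1-t)c_k\le0.01\qquad(k\ge1).\tag{7}$$

If $b$ has depth at least 2, its own cost exceeds $F+0.2$. Otherwise, no master node lies above $b$, and we can apply induction to the other symbols. Let $k$ be the degree of $b$. We bound the *deficit*, namely $F_N$ minus the cost.

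- Suppose $b$ has depth 0 and $k+1\le j$. The remaining measure is at most $2^{-k-1}+2^{-j}$, so the deficit is at most $tg_{j-k-1}-\Delta_k$. This is negative for $k\ge5$, and at most $g_j$ for $k\le4$ by the table.

- Suppose $b$ has depth 0 and $k+1>j$. The deficit is at most
$$(1-t)(F-c_k)-tj+tg_{k+1-j}.$$
This is less than $0.266$ for $j=4$, less than $0.122$ for $j=5$, and less than $0.001$ for $j\ge6$.

- Suppose $b$ has depth 1. The remaining measure is at most $(1+2^{-i})/2$, where $i=\min\{j-2,k\}$. The deficit is at most $tg_i-(1-t)c_k-E$. This is negative if $i=k$, by (7). Otherwise it is at most $tg_{j-2}\le g_j$.

This proves (6).

*Step 2.* We claim that every type-$j$ tree for $S_N$, with $j\ge1$, costs at least $F_N+\lambda_j$. By (6), only $j\le5$ needs proof. We again use induction on $N$. The case $N=0$ and the case where $b$ has depth at least 2 are clear.

If $b$ is at the root, its degree satisfies $k\le j-1$. The other symbols form a type-$(j-k-1)$ tree in its hole or, if $k=j-1$, hang one level below the hole. The cost is therefore at least
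$$F_N+\Delta_k+t\lambda_{j-k-1}\ge F_N+\lambda_j.$$

Suppose that $b$ has depth 1. For $j\ge3$, (6) and (7) give cost at least $F_N+E-0.01>F_N+\lambda_3$. For $j=1$, the remaining measure is at most $(1+2^{-k})/4$, giving at least $F_N+E+t-0.01>F_N+\lambda_1$.

For $j=2$, the symbol $b$ must be at node 1, and the remaining measure is at most $3/8+2^{-k-2}$. By (5), the cost exceeds $F_N$ by at least
$$0.0596+(1-t)c_k-t\log\left(1+\tfrac23\,2^{-k}\right)>0.059.$$
Here the last two terms have a positive sum for $k\le8$, and a sum above $-0.0004$ for $k\ge9$.

*Step 3.* We compare the cost of a type-$i$ tree for the whole source with $G+qF_N+c_i$. If $a$ has depth at least 2, its own cost exceeds this value. The same holds if $a$ has depth 1 and $i\ne1$, since $p>G+qF+c_2$.

Suppose that $a$ is at the root, with degree $k$. Put $\Lambda_k=pc_k+q(k+1)-G$. Then
$$\Lambda_k=c_{k+1}-q\quad(k\le5),\qquad\Lambda_5=\Lambda_6=0,\qquad\Lambda_k>0.2q\quad(k\ne5,6).$$
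For $i=0$, (6) gives cost at least $G+qF_N+\Lambda_k$, as required. For $i\ge2$, Step 2 gives cost at least
$$G+qF_N+\Lambda_k+q\lambda_{i-k-1}.$$
We check that the last two terms sum to at least $c_i$.

For $i\le6$, equality holds when $k=i-1$. For smaller $k$, use $\Lambda_k\ge c_{i-1}-q\ge c_i$. For $i\ge7$, we have $c_i=q\lambda_{i-6}\le0.2q$. The cases $k=5,6$ follow because $\lambda_j$ is nonincreasing, and the others follow from $\Lambda_k>0.2q$.

Finally, suppose that $i=1$ and $a$ is at node 1, with degree $k$. The remaining measure is at most $(1+2^{-k})/4$. By (6) and $G+c_1=1+q$, the cost is at least
$$G+qF_N+c_1+pc_k-qg_k.$$
Here $pc_k\ge qg_k$ for $k\le11$ and for a leaf. For finite $k\ge12$, the shortfall is at most $0.0034q<0.00014$.

Subtract the source entropy and apply Lemma 1. For $m\le12$, every code has redundancy at least
$$G-h(q)+q(1-t^N)\rho_*.$$
For arbitrary $m$, the same bound holds after subtracting $0.0034q$. Letting $N\to\infty$ proves the theorem. ∎

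## V. Conclusion

We determined the worst-case redundancy of optimal binary AIFV-$m$ codes exactly for $m\le12$. It equals $1/m$ up to $m=10$, and equals $R^*=0.09184\ldots$ for $m=11,12$. Any further increase in the number of trees improves it by less than $0.00014$.

We have not determined the exact values for $m\ge13$. The gap comes from a single situation, in which the most likely symbol has degree at least 12 in $T_1$. It remains open whether such nodes lower the worst-case redundancy below $R^*$.
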